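\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathbf F}
\newcommand{\Fc}{\mathbf F^c}
\newcommand{\CC}{\mathbf C}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Anisotropic min-max by comparing two scales]{Anisotropic min-max by comparing two scales: a short proof of the existence of minimal and CMC surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
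We give a short proof of the theorem of De Philippis and De Rosa that, for every elliptic integrand and every real number $c$, a closed Riemannian $3$-manifold contains a closed surface of constant anisotropic mean curvature $c$ with at most one singular point. We replace sweepouts by finite chains of sets in which each step takes place in a ball of radius $r$, and we compare the min-max values at the scales $r$ and $4r$. Whether or not they agree, we obtain a set that solves a local minimization problem. No varifolds, pull-tight or replacements are needed.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Almgren \cite{Alm62,Alm65}, Pitts \cite{P} and Schoen--Simon \cite{SS}, every closed Riemannian manifold contains a minimal hypersurface that is smooth outside a small singular set. Versions of the construction with smooth sweepouts are due to Colding--De Lellis \cite{CD} and De Lellis--Tasnady \cite{DT}, and Zhou--Zhu \cite{ZZ} extended it to constant mean curvature (CMC). In these works one first finds a varifold and then proves that it is regular. The second step relies on the monotonicity formula.

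That formula is not available for anisotropic energies. Allard \cite{All} conjectured that the existence theorem holds nevertheless, and in dimension three De Philippis and De Rosa \cite{DD} proved the following two results.

\begin{Theorem}\label{t:min}
Let $F$ be an elliptic integrand of class $C^3$ on a closed Riemannian $3$-manifold $M$ of class $C^4$. Then $M$ contains a nonempty surface $\Sigma$ without boundary that is critical for $F$, and that is $C^2$ and embedded outside at most one point $p$. In addition, at least one of the following holds:
\begin{itemize}
\item[(a)] for some $R>0$, $\Sigma$ is smooth and stable in every ball of radius $R$;
\item[(b)] $\Sigma$ is stable in $M\setminus\{p\}$.
\end{itemize}
\end{Theorem}

\begin{Theorem}\label{t:cmc}
Let $M$ and $F$ be as above and let $c\in\R\setminus\{0\}$. Then $M$ contains a nonempty surface $\Sigma$ without boundary that has constant anisotropic mean curvature $c$, and that is $C^2$ and almost embedded outside at most one point $p$. In addition, at least one of {\rm (a)} and {\rm (b)} holds.
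\end{Theorem}

Here and below, a smooth surface is one of class $C^2$. The purpose of this paper is to give a short proof of both theorems. It also shows that $\Sigma$ realizes the mountain pass value, and that in case (a) it can be taken embedded and minimizing in small balls, even when $c\ne0$.

The proof in \cite{DD} follows Pitts' scheme. It requires an anisotropic rectifiability theorem, boundary regularity and boundary curvature estimates for replacements, and a blow-up analysis to glue consecutive replacements. The case $c=0$ is reached as a limit. De Philippis, De Rosa and Li \cite{DDL} later removed the singular point and treated all dimensions. They obtain mass ratio bounds from nested sweepouts, and then again construct and glue replacements. The Allen--Cahn approach of De Rosa--Pigati \cite{DP} yields a stationary integral varifold and leaves its regularity aside. For genus bounds, prescribed mean curvature and a survey, see \cite{DHW}, \cite{JZ} and \cite{DR}.

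We use no result of these papers. Besides basic facts on sets of finite perimeter and elliptic equations, we quote two classical results: the interior regularity of minimizers (Theorem \ref{t:reg}) and Simon's area bound \eqref{e:simon}.

\medskip

{\bf Strategy of the proof.} Let $\Fc(E)$ be the anisotropic perimeter of $E$ minus $c$ times its volume. We go from $\emptyset$ to $M$ in finitely many steps, each of which changes the set arbitrarily inside one ball of radius $r$. Let $W_r$ be the min-max value of $\Fc$ over such chains. Then $W_{4r}\le W_r$, and there are two possibilities.
\begin{itemize}
\item If $W_{4r}=W_r$, some set at this level minimizes $\Fc$ in all balls of radius $r/2$. Otherwise we could lower each of the highest sets of an almost optimal chain and reconnect the results with steps of size $4r$. The boundary of this set is the desired surface.
\item If $W_{4r}<W_r$, some step of size $4r$ cannot be broken into steps of size $r$ below the level $W_r$. We minimize the energy among such steps. Outside the ball where the step takes place, the minimizer is a smooth stable surface.
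\end{itemize}
If the first case never occurs, we let $r\to0$ in the second. The ball shrinks to the point $p$, and the stable surfaces converge away from it. Thus every surface we handle is smooth because it minimizes, and no two surfaces have to be glued. The cases $c=0$ and $c\neq0$ are treated together.

Several ingredients are borrowed. That modifications in disjoint regions commute is the idea behind the Almgren--Pitts combinatorial argument, and Lemma \ref{l:close} is an elementary form of their interpolation \cite{Alm62,P}. Optimizing over pairs of points in different components of a sublevel set is in the spirit of Lewis--Pang \cite{LP}. The closest precedent for the alternative between minimality and stability is the theorem of Chodosh--Liokumovich--Spolaor \cite{CLS} for the area, whose proof builds on Pitts' regularity theory. Section \ref{s:tech} assembles known arguments, which are credited there. To our knowledge, the comparison of the values $W_r$ at two scales is new.

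\section{Preliminaries}

\subsection{Notation}
We may assume that $M$ is connected. Its metric is at least $C^3$. We write $B_r(x)$ for open geodesic balls, $|E|$ for volume and $\HH^2$ for area. The space $\CC(M)$ of sets of finite perimeter, identified up to null sets, carries the distance $|E\Delta E'|$. For $E\in\CC(M)$, $\partial^*E$ is the reduced boundary, $\partial E$ its closure and $\nu_E$ the outer normal. We write $E\Delta Z\Subset U$ if $E$ and $Z$ agree outside a compact subset of $U$.

Unless stated otherwise, constants $C$ depend only on $M$, $F$ and $c$. We fix a small $r_0>0$ and an integer $N$ such that, for $r\le r_0$, we have $\HH^2(\partial B_r(x))\le Cr^2$ and $|B_r(x)|\le Cr^3$, and $B_{8r}(x)$ can be covered by $N$ open balls of radius $r$.

\subsection{Integrands}
An integrand $F$ is a positive function on the tangent $2$-planes of $M$. We identify it with the even, one-homogeneous function $G$ on $TM$ such that $G(x,\nu)=F(x,\nu^\perp)$ for $|\nu|=1$. Ellipticity means that, for some $\lambda\geq1$ and all unit vectors $\nu$,
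\[
\lambda^{-1}\le G(x,\nu)\le\lambda,\qquad D^2_\nu G(x,\nu)\ge\lambda^{-1}\mathrm{Id}\quad\text{on }\nu^\perp .
\]
Reversing the normal changes the sign of the mean curvature, so \emph{we assume from now on that $c\ge0$}. For $E\in\CC(M)$ we set
\[
\FF(E;U):=\int_{U\cap\partial^*E}G(x,\nu_E)\,d\HH^2,\qquad \Fc(E):=\FF(E;M)-c|E|.
\]
We call $\Fc(E)$ the energy of $E$. We use three standard facts, see \cite{AFP,Mag}.

\begin{itemize}
\item[(F1)] For $U$ open, $\FF(\,\cdot\,;U)$ is lower semicontinuous on $\CC(M)$. The sublevel sets $\{\Fc\le t\}$ are compact.
\item[(F2)] \emph{Disjoint modifications commute.} Let $K,K'$ be disjoint closed sets. Suppose that $E'$ agrees with $E$ outside $K$, and that $Z$ agrees with $E$ outside $K'$. Let $Z'$ be equal to $Z$ in $K'$ and to $E'$ elsewhere. Then $Z'$ agrees with $Z$ outside $K$, and
\[
\Fc(Z')-\Fc(E')=\Fc(Z)-\Fc(E).
\]
\item[(F3)] If $U$ is a union of at most $N$ open balls of radii at most $r\le r_0$, then
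\[
\big|\Fc(E\setminus U)-\Fc(E)+\FF(E;U)\big|\le C_0r^2\qquad\text{for all }E\in\CC(M).
\]
\end{itemize}
Fact (F2) expresses the locality of the perimeter. In (F3) the left side is at most $\lambda\HH^2(\partial U)+c|U|$, so $C_0$ depends only on $M$, $F$ and $c$.

\subsection{CMC surfaces}
The anisotropic mean curvature $H_F$ of a smooth immersed surface $\Sigma$ with normal $\nu$ is defined by the first variation of $\FF(\Sigma):=\int_\Sigma G(x,\nu)\,d\HH^2$:
\[
\delta_\FF\Sigma(X)=\int_\Sigma H_F\langle X,\nu\rangle\,d\HH^2
\]
for compactly supported $X$. When $H_F\equiv0$, a local choice of $\nu$ suffices.

In a chart we absorb the metric into $G$ and into a volume density $m(x)$, and work with Euclidean quantities. The Euclidean and Riemannian second fundamental forms control each other up to constants, in the sense that the quantities $1+|A|$ are comparable. For the graph of a function $u$, with a given orientation, the condition $H_F\equiv c$ is an elliptic equation with $C^1$ coefficients,
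\begin{equation}\label{e:pde}
a^{ij}(y,u,Du)\,\partial_{ij}u=b(y,u,Du).
\end{equation}
Schauder estimates and the strong maximum principle apply to it \cite{GT}.

A surface with $H_F\equiv c$ is \emph{stable} in an open set $U$ if $\FF$ minus $c$ times the signed swept volume has nonnegative second derivative along every variation of the immersion that is compactly supported in $U$. No volume constraint is imposed. This second derivative depends only on the initial velocity $X$. It is the integral of a quadratic form in $(X,\nabla X)$ whose coefficients are continuous functions of the point and the normal.

An immersed surface is \emph{almost embedded} if it is locally a finite union of embedded sheets, each lying on one side of every other.

\subsection{Regularity for minimizers}
We say that $E$ \emph{minimizes} in an open set $U$ if $\Fc(E)\le\Fc(Z)$ whenever $E\Delta Z\Subset U$. We call $E$ a \emph{local minimizer} in $U$ if, for some $\delta>0$, this holds whenever $E\Delta Z\Subset U$ and $|E\Delta Z|<\delta$. A local minimizer in $U$ minimizes in all sufficiently small balls contained in $U$.

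\begin{Theorem}\label{t:reg}
If $E$ is a local minimizer in $U$, then $\partial E\cap U$ is a smooth surface, properly embedded in $U$, with $E$ on exactly one side of it. It satisfies $H_F\equiv c$ with respect to $\nu_E$ and is stable in $U$.
\end{Theorem}

Indeed, $\FF(E;M)\le\FF(Z;M)+c|E\Delta Z|$ for competitors $Z$ in small balls. In dimension three the boundary of such an almost minimizer is a $C^{1,\alpha}$ surface, by the regularity theory of Almgren--Schoen--Simon \cite{ASS} and its extension to almost minimizers \cite{Bom,DS}; see also \cite{DM}. Schauder theory improves this to $C^2$. The equation and the stability follow by taking variations.

\section{Min-max construction}

A \emph{sweepout} is a continuous path $\{\Omega_t\}_{t\in[0,1]}$ in $\CC(M)$ with $\Omega_0=\emptyset$ and $\Omega_1=M$. The \emph{width} is
\[
W:=\inf_{\{\Omega_t\}}\ \sup_{t\in[0,1]}\Fc(\Omega_t).
\]

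\begin{Lemma}\label{l:width}
We have $0<W<\infty$.
\end{Lemma}
\begin{proof}
By the isoperimetric inequality, every set of a fixed small volume $v$ has energy at least $v^{2/3}/C-cv>0$. Every sweepout contains such a set. For the upper bound, cover $M$ by finitely many balls of radius $r_0$ and remove them from $M$ one at a time, letting each radius grow from $0$ to $r_0$. By (F3), the energy is bounded along this path from $M$ to $\emptyset$.
\end{proof}

We shall prove the following statement.

\begin{Theorem}\label{t:main}
For every $c\ge0$, at least one of the following holds.
\begin{itemize}
\item[(a)] There are $R>0$ and $\Omega\in\CC(M)$ such that $\Fc(\Omega)=W$ and $\Omega$ minimizes in every ball of radius $R$.
\item[(b)] There are $p\in M$, $\Omega\in\CC(M)$, a smooth surface $\Sigma$ of finite area properly immersed in $M\setminus\{p\}$, and a locally constant multiplicity $\theta:\Sigma\to\{1,2,\dots\}$ with these properties. The surface has $H_F\equiv c$ and is stable in $M\setminus\{p\}$. If $c=0$ it is embedded. If $c>0$ it is almost embedded and $\theta\equiv1$. Finally,
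\begin{gather}
\delta_\FF\Sigma(X)=c\int_\Sigma\langle X,\nu\rangle\,d\HH^2\quad\text{for every $C^1$ vector field $X$ on $M$},\label{e:crit}\\
\int_\Sigma\theta\,G(x,\nu)\,d\HH^2-c|\Omega|=W.\label{e:level}
\end{gather}
\end{itemize}
\end{Theorem}

\begin{proof}[Proof of Theorems \ref{t:min} and \ref{t:cmc}]
In case (a), $\Omega$ is neither $\emptyset$ nor $M$, because $W>0$. By Theorem \ref{t:reg}, $\Sigma:=\partial\Omega$ is a nonempty closed embedded smooth surface with $H_F\equiv c$, and it is stable in every ball of radius $R$. In case (b), $\Sigma$ is nonempty by \eqref{e:level}. It has no boundary in $M\setminus\{p\}$, and by \eqref{e:crit} it is critical across $p$ as well.
\end{proof}

\begin{Remark}
In \cite{DD}, Theorems \ref{t:min} and \ref{t:cmc} are deduced from a statement about min-max sequences in a homotopy class of smooth sweepouts \cite[Theorem 3.4]{DD}. We neither use nor reprove that statement; Theorem \ref{t:main} takes its place. Smooth sweepouts are sweepouts in our sense, so $W$ is at most the min-max value considered there.
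\end{Remark}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\subsection{Chains}

\begin{Definition}
Two sets in $\CC(M)$ \emph{differ by an $r$-move} if they agree outside a closed ball of radius $r$, called the ball of the move. An \emph{$r$-chain} is a finite sequence of sets in which consecutive terms differ by an $r$-move. Its \emph{height} is the largest energy of its terms. Two sets are \emph{$r$-connected below $w$} if they are joined by an $r$-chain of height less than $w$. We let $W_r$ be the infimum of the heights of the $r$-chains from $\emptyset$ to $M$.
\end{Definition}

Being $r$-connected below $w$ is an equivalence relation on $\{\Fc<w\}$, and $W_r$ is nonincreasing in $r$. We begin with the usual cut-and-paste estimate.

\begin{Lemma}\label{l:cut}
Let $E_k\to E$ in $\CC(M)$, $x\in M$ and $r\le r_0$. There is a ball $B=B_s(x)$ with $r/2<s<r$ such that, along a subsequence, the sets $\tilde E_k:=(E\cap B)\cup(E_k\setminus B)$ satisfy
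\begin{equation}\label{e:cut}
\Fc(\tilde E_k)-\Fc(E_k)\le\FF(E;B)-\FF(E_k;B)+o(1)\le o(1).
\end{equation}
\end{Lemma}
\begin{proof}
For almost every $s$, the perimeter of $\tilde E_k$ on $\partial B_s(x)$ equals the area of $(E\Delta E_k)\cap\partial B_s(x)$, see \cite[Chapter 16]{Mag}. By the coarea formula, these areas tend to zero for almost every $s$ along a subsequence. The volume terms converge, so the first inequality follows. The second is (F1).
\end{proof}

\begin{Lemma}\label{l:close}
Given $r\le r_0$ and $t<w$, there is $\delta>0$ such that any $E,E'\in\{\Fc\le t\}$ with $|E\Delta E'|<\delta$ are $r$-connected below $w$.
\end{Lemma}
\begin{proof}
Otherwise, by (F1), there are $E_k,E_k'\in\{\Fc\le t\}$ that converge to the same set $E$ and are not $r$-connected below $w$. Cover $M$ by balls $B_{r/2}(x_1),\dots,B_{r/2}(x_n)$. Apply Lemma \ref{l:cut} to $E_k$ at $x_1$, then to the resulting sequence at $x_2$, and so on. Each application is an $r$-move, preserves the convergence to $E$, and adds at most $o(1)$ to the energy. After $n$ moves we arrive at $E$. So, along a subsequence, $E_k$ is $r$-connected to $E$ below $w$. The same holds for $E'_k$ along a further subsequence, which is a contradiction.
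\end{proof}

\begin{Lemma}\label{l:Wr}
For $r\le r_0$ we have $W-C_0r^2\le W_r\le W$.
\end{Lemma}
\begin{proof}
Suppose that a sweepout has $\sup_t\Fc(\Omega_t)<w$. By uniform continuity and Lemma \ref{l:close}, $\emptyset$ and $M$ are $r$-connected below $w$. Hence $W_r\le W$.

If $E$ and $E'$ agree outside $\overline{B_r(x)}$, the paths $E\setminus B_s(x)$ and $E'\setminus B_s(x)$, $0\le s\le r$, join them continuously. By (F3), the energy along these paths is at most $\max\{\Fc(E),\Fc(E')\}+C_0r^2$. This turns $r$-chains into sweepouts and gives $W\le W_r+C_0r^2$.
\end{proof}

We decrease $r_0$ so that $W_r>0$ for all $r\le r_0$. Then $\emptyset$ and $M$ have energy less than $W_r$.

\subsection{Equal widths}

\begin{Proposition}\label{p:equal}
Let $r\le r_0$ and suppose that $W_{4r}=W_r$. Then there is a set $\Omega$ with $\Fc(\Omega)=W_r$ that minimizes in every ball of radius $r/2$.
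\end{Proposition}
\begin{proof}
Put $w:=W_r$. Call a set \emph{low} if its energy is less than $w$, and \emph{high} otherwise. Write $Z\sim Z'$ if $Z$ and $Z'$ are $4r$-connected below $w$. Since $W_{4r}=w$, we have $\emptyset\not\sim M$.

\emph{Step 1: if two low sets $Z,Z'$ differ from a high set $E$ by $2r$-moves, then $Z\sim Z'$.}
If the balls of the two moves meet, they lie in a closed ball of radius $4r$, and $Z,Z'$ differ by a $4r$-move. If they are disjoint, perform both moves on $E$. The resulting set differs from each of $Z$ and $Z'$ by a $2r$-move. It is low, because by (F2) its energy is $\Fc(Z)+\Fc(Z')-\Fc(E)<w$.

\emph{Step 2: for every $\eps>0$ there is a set $E$ with $w\le\Fc(E)<w+\eps$ whose energy no $r$-move lowers by $\eps$ or more.}
Suppose not, and take an $r$-chain $\emptyset=E_0,\dots,E_n=M$ of height less than $w+\eps$. If $E_i$ is low, let $Z_i:=E_i$. If $E_i$ is high, let $Z_i$ differ from it by an $r$-move, with $\Fc(Z_i)\le\Fc(E_i)-\eps$. All the $Z_i$ are low, $Z_0=\emptyset$ and $Z_n=M$. We reach a contradiction by showing that $Z_i\sim Z_{i+1}$ for every $i$.

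This is clear if $E_i$ and $E_{i+1}$ are both low. By symmetry we may then assume that $E_{i+1}$ is high. By Step 1, it suffices to find a low set $Y\sim Z_i$ that differs from $E_{i+1}$ by a $2r$-move. If $E_i$ is low, or if the balls of the moves $E_i\to Z_i$ and $E_i\to E_{i+1}$ meet, we take $Y:=Z_i$. Otherwise we let $Y$ be the result of performing both moves on $E_i$. Then $Y$ differs from each of $Z_i$ and $E_{i+1}$ by an $r$-move, and (F2) gives $\Fc(Y)\le\Fc(E_{i+1})-\eps<w$.

\emph{Step 3: passage to the limit.}
Let $E_k$ now denote the set given by Step 2 for $\eps=1/k$. Along a subsequence, $E_k\to\Omega$ and the measures $\FF(E_k;\,\cdot\,)$ converge weakly to a measure $\mu$. By (F1), $\mu\ge\FF(\Omega;\,\cdot\,)$. Fix $x\in M$ and take $B$ and $\tilde E_k$ from Lemma \ref{l:cut}. Step 2 gives $\Fc(\tilde E_k)-\Fc(E_k)\ge-1/k$, so \eqref{e:cut} implies $\mu(B)\le\FF(\Omega;B)$. As $x$ is arbitrary, $\mu=\FF(\Omega;\,\cdot\,)$, and therefore $\Fc(\Omega)=w$.

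If $Z\Delta\Omega\Subset B_{r/2}(x)$, then $Z_k:=(Z\cap B)\cup(E_k\setminus B)$ differs from $E_k$ by an $r$-move. By (F2), Step 2 and \eqref{e:cut},
\[
\Fc(Z)-\Fc(\Omega)=\Fc(Z_k)-\Fc(\tilde E_k)\ge\Fc(E_k)-\tfrac1k-\Fc(\tilde E_k)\ge-o(1).
\]
Hence $\Omega$ minimizes in $B_{r/2}(x)$.
\end{proof}

\subsection{Different widths}

\begin{Proposition}\label{p:jump}
Let $r\le r_0$ and suppose that $W_{4r}<W_r$. Then there are $p\in M$ and a local minimizer $E$ in $M\setminus\overline{B_{4r}(p)}$ such that
\begin{equation}\label{e:small}
\FF(E;B_{8r}(p))\le Cr^2\qquad\text{and}\qquad|\Fc(E)-W_r|\le Cr^2.
\end{equation}
\end{Proposition}
\begin{proof}
Put $w:=W_r$. In this proof, \emph{connected} means $r$-connected below $w$.

\emph{Step 1: a minimizing pair.}
There is a $4r$-chain of height less than $w$ from $\emptyset$ to $M$. Its endpoints are not connected, so two of its consecutive terms are not connected. Let $K=\overline{B_{4r}(p)}$ be the ball of the move between them. Let $\mathcal P$ be the nonempty family of pairs $(E,E')$ of sets in $\{\Fc<w\}$ that agree outside $K$ and are not connected. We minimize $\max\{\Fc(E),\Fc(E')\}$ over $\mathcal P$.

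By (F1), a minimizing sequence $(E_k,E_k')$ subconverges to a pair $(E,E')$ whose energies are at most the infimum $t<w$. By Lemma \ref{l:close}, for large $k$, $E$ is connected to $E_k$ and $E'$ to $E_k'$. So $(E,E')$ belongs to $\mathcal P$ and is a minimizer.

\emph{Step 2: $E$ is a local minimizer in $M\setminus K$.}
Let $\delta$ be given by Lemma \ref{l:close} for $t$ and $w$. Suppose that $E\Delta Z\Subset M\setminus K$, $|E\Delta Z|<\delta$ and $\Fc(Z)<\Fc(E)$. Making the same modification in $E'$ gives a set $Z'$ with $|E'\Delta Z'|<\delta$ and, by (F2), $\Fc(Z')<\Fc(E')$. Then $Z$ is connected to $E$ and $Z'$ to $E'$. Hence $(Z,Z')\in\mathcal P$, which contradicts minimality.

\emph{Step 3: proof of \eqref{e:small}.}
Cover $B_{8r}(p)$ by $N$ open balls of radius $r$, with union $U$, and set $Y:=E\setminus U=E'\setminus U$. We claim that
\begin{equation}\label{e:Y}
\Fc(Y)\ge w-(N+2)C_0r^2.
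\end{equation}
Suppose not. Let $X$ be either $E$ or $E'$, and put $a:=\FF(X;U)$. Order the balls so that the first carries at least $a/N$ of this energy, and let $U_j$ be the union of the first $j$ balls. Then $X,X\setminus U_1,\dots,X\setminus U_N=Y$ is an $r$-chain. If $a>NC_0r^2$, then (F3) gives
\[
\Fc(X\setminus U_j)\le\Fc(X)-a/N+C_0r^2<w.
\]
If $a\le NC_0r^2$, then two applications of (F3) give
\[
\Fc(X\setminus U_j)\le\Fc(X)+C_0r^2\le\Fc(Y)+a+2C_0r^2<w.
\]
Thus both $E$ and $E'$ are connected to $Y$, which is impossible. This proves \eqref{e:Y}. Together with (F3), it yields
\[
w>\Fc(E)\ge\Fc(Y)+\FF(E;U)-C_0r^2\ge w+\FF(E;U)-(N+3)C_0r^2,
\]
and both bounds in \eqref{e:small} follow.
\end{proof}

\subsection{Conclusion}
By Lemma \ref{l:Wr}, the sequence $W_{4^{-j}r_0}$ is nondecreasing and tends to $W$. If it is eventually constant, Proposition \ref{p:equal} gives alternative (a) of Theorem \ref{t:main}.

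Otherwise Proposition \ref{p:jump} applies along a sequence $r_k\to0$. It provides points $p_k$ and sets $E_k$ with $\Fc(E_k)\to W$. Alternative (b) then follows from the compactness statement for stable surfaces proved below, Proposition \ref{p:compact}. \qed

\section{Technical propositions}\label{s:tech}

The dimension of $M$ matters only here and in Theorem \ref{t:reg}. We first derive the stability inequality, which goes back to Allard \cite{All}. Integrals over surfaces are taken with respect to $\HH^2$.

\begin{Lemma}\label{l:stab}
Let $E$ be a local minimizer in $U$, and let $A$ be the second fundamental form of $\Sigma:=\partial E\cap U$. For every Lipschitz function $\varphi$ with compact support in $\Sigma$,
\begin{equation}\label{e:stab}
\int_\Sigma|A|^2\varphi^2\le C\int_\Sigma\big(|\nabla\varphi|^2+\varphi^2\big).
\end{equation}
\end{Lemma}
\begin{proof}
By approximation and a fixed partition of unity on $M$, we may assume that $\varphi$ is $C^1$ and supported in a chart, where we use Euclidean quantities. Set
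\[
S:=d\nu,\qquad \zeta:=D_\nu G(x,\nu),\qquad T:=D^2_\nu G(x,\nu)\,S.
\]
By homogeneity, $\zeta\cdot\nu=G$ and $D^2_\nu G$ annihilates $\nu$. So $T$ is an endomorphism of the tangent plane, conjugate to the symmetric map $(D^2_\nu G)^{1/2}S(D^2_\nu G)^{1/2}$. The equation $H_F\equiv c$ gives $|\tr T|\le C$. By ellipticity,
\begin{equation}\label{e:det}
2\det T=(\tr T)^2-\tr(T^2)\le C-|S|^2/C.
\end{equation}

We deform $\Sigma$ by $x\mapsto x+sX$, with $X:=\varphi\zeta$. In an orthonormal frame with $\tau_1\times\tau_2=\nu$, the derivatives of $X$ are
\[
X_i=(\partial_i\varphi)\zeta+\varphi\,T\tau_i+O(|\varphi|).
\]
The area vector of the deformed surface is $\nu+sa+s^2b$, where $b=X_1\times X_2$ and
\[
a=X_1\times\tau_2+\tau_1\times X_2=\varphi(\tr T)\nu+O(|\nabla\varphi|+|\varphi|)=O(|\nabla\varphi|+|\varphi|).
\]
Its anisotropic area is $\int_\Sigma G(x+sX,\nu+sa+s^2b)$. The derivative in $s$ of the enclosed volume is $\int_\Sigma m(x+sX)\,X\cdot(\nu+sa+s^2b)$. Since the second derivative of the energy at $s=0$ is nonnegative,
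\[
0\le\int_\Sigma2\,\zeta\cdot b+C\int_\Sigma\big(|\nabla\varphi|^2+\varphi^2\big).
\]
The terms of $X_i$ that contain $\partial_i\varphi$ are parallel to $\zeta$. Hence
\[
\zeta\cdot b=\det(\zeta,X_1,X_2)=\varphi^2\big(G\det T+O(1+|S|)\big).
\]
Now \eqref{e:stab} follows from \eqref{e:det} and Young's inequality.
\end{proof}

We also need Simon's inequality \cite[(1.3)]{Sim}. If $\Gamma$ is a smooth surface properly embedded in a Euclidean ball $B_\rho\subset\R^3$, with ordinary mean curvature $H$, then for every concentric ball $B_\sigma$ with $\sigma\le\rho$,
\begin{equation}\label{e:simon}
\frac{\HH^2(\Gamma\cap B_\sigma)}{\sigma^2}\le C\Big(\frac{\HH^2(\Gamma)}{\rho^2}+\int_\Gamma|H|^2\Big).
\end{equation}
In the next proof, the use of \eqref{e:simon} together with stability follows \cite{DDH,DD}. The passage from small total curvature to a pointwise bound is as in \cite{CS,Wh}, and the count of sheets is that of \cite{ZZ}.

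\begin{Proposition}\label{p:compact}
Let $r_k\to0$, and let $E_k$ be local minimizers in $M\setminus\overline{B_{4r_k}(p_k)}$ with
\[
\FF(E_k;B_{8r_k}(p_k))\le Cr_k^2\qquad\text{and}\qquad\Fc(E_k)\to W.
\]
Then alternative {\rm (b)} of Theorem \ref{t:main} holds.
\end{Proposition}
\begin{proof}
We pass to subsequences freely, and assume that $p_k\to p$ and $E_k\to\Omega$. By Theorem \ref{t:reg}, the surfaces $\Sigma_k:=\partial E_k\setminus\overline{B_{4r_k}(p_k)}$ are smooth, embedded and stable, with $H_F\equiv c$. Their areas are bounded. Let $A_k$ be their second fundamental forms.

\emph{Step 1: integral estimates.}
Let $\eta_k:M\to[0,1]$ vanish on $B_{5r_k}(p_k)$, equal $1$ outside $B_{6r_k}(p_k)$, and satisfy $|\nabla\eta_k|\le1/r_k$. The area of $\partial^*E_k$ in $B_{8r_k}(p_k)$ is at most $Cr_k^2$, so \eqref{e:stab} gives
\begin{equation}\label{e:total}
\int_{\Sigma_k}\eta_k^2|A_k|^2\le C.
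\end{equation}
In a chart around $p$, put $y:=x-p_k$ and fix a cutoff function $\psi$ equal to $1$ near $p$. The Euclidean tangential divergence of $y/|y|$ is at least $1/|y|$. Applying the divergence theorem on $\Sigma_k$ to $\psi\eta_k\,y/|y|$, and using \eqref{e:total}, we get
\begin{equation}\label{e:inv}
\int_{\Sigma_k}\frac{\eta_k}{d(x,p_k)}\le C\int_{\Sigma_k}\big(1+\eta_k|A_k|+|\nabla\eta_k|\big)\le C.
\end{equation}
In particular, for every $\rho>0$,
\begin{equation}\label{e:noconc}
\HH^2(\partial^*E_k\cap B_\rho(p_k))\le C(\rho+r_k^2).
\end{equation}

\emph{Step 2: the curvatures are locally bounded in $M\setminus\{p\}$.}
We work in a chart, in a small closed Euclidean ball $K=\overline{B_{2\rho}(z)}$ that does not contain $p$. By \eqref{e:simon} and \eqref{e:total}, we have $\HH^2(\Sigma_k\cap B_\sigma(x))\le C_K\sigma^2$ for all $x\in K$, all large $k$ and all $\sigma$ below a threshold independent of $k$. In \eqref{e:stab}, take $\varphi$ equal to $1$ on $B_\sigma(x)$, to $0$ outside $B_{\sqrt\sigma}(x)$, and affine in the logarithm of the distance from $x$ in between. For small $\sigma$ this gives
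\begin{equation}\label{e:log}
\int_{\Sigma_k\cap B_\sigma(x)}|A_k|^2\le\frac{C_K}{|\log\sigma|}.
\end{equation}

Suppose that $\sup_{\Sigma_k\cap B_\rho(z)}|A_k|\to\infty$. Let $x_k$ maximize $(2\rho-|x-z|)|A_k|(x)$ on $\Sigma_k\cap K$, and put $a_k:=|A_k|(x_k)$. Then $(2\rho-|x_k-z|)a_k\to\infty$. Hence $a_k\to\infty$, and $|A_k|\le2a_k$ in $B_{1/a_k}(x_k)$ for large $k$.

Dilate by the factor $a_k$ around $x_k$. Near the origin, the dilated surface contains a graph over a disc of fixed radius, with a uniform $C^2$ bound. Schauder estimates for the rescaled equation \eqref{e:pde} give a uniform $C^{2,\alpha}$ bound on a smaller disc. The second fundamental form has norm $1$ at the origin, and therefore norm at least $1/2$ on a disc of fixed radius. By scale invariance, $\int_{\Sigma_k\cap B_{1/a_k}(x_k)}|A_k|^2$ stays bounded away from zero. This contradicts \eqref{e:log}.

\emph{Step 3: the limit surface.}
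The bounds on area and curvature, together with Schauder estimates, give a subsequence that converges locally as graphs to a closed subset $\Sigma$ of $M\setminus\{p\}$. Limit sheets through a common point are tangent there, because the $\Sigma_k$ are embedded. So each $x\in\Sigma$ has a cylindrical neighbourhood in which, for large $k$, $\Sigma_k$ consists of graphs $u_k^1<\dots<u_k^\ell$. These converge in $C^2$ to graphs $u^1\le\dots\le u^\ell$, all passing through $x$.

Since $\Sigma_k$ bounds $E_k$, the outer normals of consecutive graphs point alternately up and down. Each $u^i$ has $H_F\equiv c$ with respect to the limit normal. Two of them that solve the same equation \eqref{e:pde} coincide, by the strong maximum principle.

If $c=0$, the orientation is irrelevant because $G$ is even, so all the $u^i$ coincide. Thus $\Sigma$ is embedded, and the convergence has locally constant multiplicity $\theta=\ell$.

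If $c>0$, the graphs $u^1$ and $u^2$ have opposite nonzero mean curvatures with respect to the upward normal. They can therefore agree only on a null set, since the first and second derivatives of two $C^2$ functions agree almost everywhere on their coincidence set. If $\ell\ge3$, then $u^1\equiv u^3$ would force $u^1\equiv u^2$. So $\ell\le2$. The limit graphs thus form an almost embedded surface, and each sheet is attained with multiplicity $\theta=1$.

In both cases, let $X$ be a compactly supported $C^1$ vector field along a connected component of $\Sigma$, and lift it to the graphs that converge to this component. The second variation of $\Sigma_k$ along the lifted field is nonnegative. It converges to $\theta$ times the second variation of $\Sigma$ along $X$. Hence $\Sigma$ is stable in $M\setminus\{p\}$.

\emph{Step 4: the point $p$.}
By \eqref{e:noconc} no area is lost at $p$, so $\FF(E_k;M)\to\int_\Sigma\theta\,G(x,\nu)$. This gives \eqref{e:level}. Passing to the limit in \eqref{e:inv}, we find $\int_\Sigma d(x,p)^{-1}<\infty$, and consequently $\HH^2(\Sigma\cap B_\rho(p))=o(\rho)$ as $\rho\to0$.

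Let $\chi_\rho$ be a cutoff function that vanishes on $B_\rho(p)$, equals $1$ outside $B_{2\rho}(p)$, and satisfies $|\nabla\chi_\rho|\le C/\rho$. For a $C^1$ vector field $X$ on $M$, identity \eqref{e:crit} holds for $\chi_\rho X$. Replacing $\chi_\rho X$ by $X$ changes each side by at most $C\|X\|_{C^1}\,\rho^{-1}\HH^2(\Sigma\cap B_{2\rho}(p))$, which tends to zero. This proves \eqref{e:crit}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{All} W.~K. Allard, \emph{An a priori estimate for the oscillation of the normal to a hypersurface whose first and second variation with respect to an elliptic integrand is controlled}, Invent. Math. 73 (1983), 287--331.

\bibitem{Alm62} F.~J. Almgren, \emph{The homotopy groups of the integral cycle groups}, Topology 1 (1962), 257--299.

\bibitem{Alm65} F.~J. Almgren, \emph{The theory of varifolds}, mimeographed notes, Princeton, 1965.

\bibitem{ASS} F.~J. Almgren, R. Schoen and L. Simon, \emph{Regularity and singularity estimates on hypersurfaces minimizing parametric elliptic variational integrals}, Acta Math. 139 (1977), 217--265.

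\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{Bom} E. Bombieri, \emph{Regularity theory for almost minimal currents}, Arch. Ration. Mech. Anal. 78 (1982), 99--130.

\bibitem{CLS} O. Chodosh, Y. Liokumovich and L. Spolaor, \emph{Singular behavior and generic regularity of min-max minimal hypersurfaces}, Ars Inven. Anal. (2022), Paper No. 2.

\bibitem{CS} H.~I. Choi and R. Schoen, \emph{The space of minimal embeddings of a surface into a three-dimensional manifold of positive Ricci curvature}, Invent. Math. 81 (1985), 387--394.

\bibitem{CD} T.~H. Colding and C. De Lellis, \emph{The min-max construction of minimal surfaces}, Surveys in Differential Geometry VIII (2003), 75--107.

\bibitem{DT} C. De Lellis and D. Tasnady, \emph{The existence of embedded minimal hypersurfaces}, J. Differential Geom. 95 (2013), 355--388.

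\bibitem{DD} G. De Philippis and A. De Rosa, \emph{The anisotropic min-max theory: Existence of anisotropic minimal and CMC surfaces}, Comm. Pure Appl. Math. 77 (2024); arXiv:2205.12931.

\bibitem{DDH} G. De Philippis, A. De Rosa and J. Hirsch, \emph{The area blow up set for bounded mean curvature submanifolds with respect to elliptic surface energy functionals}, Discrete Contin. Dyn. Syst. 39 (2019), 7031--7056.

\bibitem{DDL} G. De Philippis, A. De Rosa and Y. Li, \emph{Existence and regularity of min-max anisotropic minimal hypersurfaces}, arXiv:2409.15232.

\bibitem{DM} G. De Philippis and F. Maggi, \emph{Dimensional estimates for singular sets in geometric variational problems with free boundaries}, J. Reine Angew. Math. 725 (2017), 217--234.

\bibitem{DR} A. De Rosa, \emph{Lectures on existence and regularity of anisotropic minimal surfaces}, arXiv:2608.10275.

\bibitem{DHW} A. De Rosa, A. Halavati and L. Wang, \emph{Min-max construction of anisotropic minimal surfaces with genus bound}, arXiv:2606.30098.

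\bibitem{DP} A. De Rosa and A. Pigati, \emph{Anisotropic min-max via phase transitions}, arXiv:2512.07039.

\bibitem{DS} F. Duzaar and K. Steffen, \emph{Optimal interior and boundary regularity for almost minimizers to elliptic variational integrals}, J. Reine Angew. Math. 546 (2002), 73--138.

\bibitem{GT} D. Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{JZ} X. Jiao and W. Zou, \emph{Min-max theory for surfaces with prescribed anisotropic mean curvature}, arXiv:2611.39318.

\bibitem{LP} A.~S. Lewis and C.~H.~J. Pang, \emph{Level set methods for finding critical points of mountain pass type}, Nonlinear Anal. 74 (2011), 4058--4082.

\bibitem{Mag} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem{P} J.~T. Pitts, \emph{Existence and regularity of minimal surfaces on Riemannian manifolds}, Princeton University Press, 1981.

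\bibitem{SS} R. Schoen and L. Simon, \emph{Regularity of stable minimal hypersurfaces}, Comm. Pure Appl. Math. 34 (1981), 741--797.

\bibitem{Sim} L. Simon, \emph{Existence of surfaces minimizing the Willmore functional}, Comm. Anal. Geom. 1 (1993), 281--326.

\bibitem{Wh} B. White, \emph{Curvature estimates and compactness theorems in $3$-manifolds for surfaces that are stationary for parametric elliptic functionals}, Invent. Math. 88 (1987), 243--256.

\bibitem{ZZ} X. Zhou and J.~J. Zhu, \emph{Min-max theory for constant mean curvature hypersurfaces}, Invent. Math. 218 (2019), 441--490.

\end{thebibliography}

\end{document}
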